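# Optimal hybrid quantum thermal machines with dynamical couplings

Claude

*Autonomous unpublished manuscript*

**SUMMARY:** A hybrid thermal machine combines power production, cooling and heat pumping. We determine exactly which combinations are possible for a harmonic oscillator attached to three bosonic baths through two periodically modulated couplings and a static one. At any coupling strength, the heat currents obey $\sum_\nu\sqrt{T_\nu^2-12J_\nu/\pi}\ge\sum_\nu T_\nu$ (with $\hbar=k_B=1$). Conversely, every set of currents allowed by this inequality can be approached by a suitable modulation, with no bath engineering beyond a sufficiently high smooth cutoff. The inequality also holds for harmonic networks and finite-level systems, so none of them outperforms a single oscillator. We obtain closed forms for the maximum power, the trade-offs between simultaneous tasks, and the best exergy efficiency at any finite output.

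## Highlights

The attainable region of a driven three-terminal machine is found without approximations.

One oscillator with two modulated couplings is optimal in every pure and hybrid mode.

## Subject areas

Physics; Quantum Thermodynamics.

## I. Introduction

A machine in contact with three reservoirs can serve two purposes at once, for example cooling one reservoir while delivering work [1,2]. The second law decides which tasks are compatible, but it does not limit their rates. To judge a design one needs to know how much of one task can be obtained together with a given amount of another, and at what efficiency.

Cavaliere, Razzoli, Carrega, Benenti and Sassetti [3] proposed a hybrid machine whose working medium (WM) is a quantum harmonic oscillator (QHO) with time-dependent bath couplings, building on Refs. [4,5]. They treated monochromatic couplings to two Lorentzian baths perturbatively, and located pure and hybrid modes by scanning parameters. For a two-terminal engine with two oscillators, Carrega *et al.* [6] later computed power–efficiency Pareto fronts numerically, still at weak driven coupling. Uncertainty relations have also been studied for such engines and for other hybrid devices [7]. These works leave open the best performance over all modulations and coupling strengths.

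Sharp answers are known for stationary conductors. Pendry bounded the entropy that one channel can carry with a given energy flux [8]. Whitney deduced a bound on power [9], and then found the optimal efficiency at given power for two- and three-terminal thermoelectrics [10]. Their maximum power per channel is $0.0321\pi^2k_B^2\Delta T^2/h$. Karmakar, Hasan and Das recently obtained $(\ln2)^2k_B^2\Delta T^2/h$ for bosonic carriers [11]. These optima do not cover a driven machine, which can shift different frequencies by different amounts and can create pairs of quanta. Power–efficiency inequalities exist for driven electronic conductors [12], but we know of no exact attainable region for a driven multi-terminal machine.

Here we find that region for the architecture of Ref. [3]. Its boundary has the form suggested by Pendry's inequality, and we derive it from the Hamiltonian with no weak-coupling, Markov or rotating-wave approximation. Our main result is the converse: a single QHO, controlled only through two of its couplings, approaches every point of the region. All results are analytical, and the proofs are in the Appendices.

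## II. Model and thermodynamic quantities

### A. Three-terminal machine with modulated couplings

The baths $\nu=h,m,c$ have temperatures $T_h>T_m>T_c>0$. In the continuum limit, the Caldeira–Leggett Hamiltonian of Ref. [3] is

$$H(t)=H_{\rm WM}+\sum_\nu\Big[H_\nu-y_\nu(t)B_\nu+\tfrac12C_\nu y_\nu(t)^2\Big],\tag{1}$$

$$H_{\rm WM}=\frac{p^2}{2M}+\frac{M\omega_0^2x^2}{2},\qquad y_\nu(t)=g_\nu(t)\,x,\tag{2}$$

$$H_\nu=\int_0^\infty\! d\omega\,\omega\,a_\nu^\dagger(\omega) a_\nu(\omega),\qquad B_\nu=\int_0^\infty\! d\omega\,u_\nu(\omega)\big[a_\nu(\omega)+a_\nu^\dagger(\omega)\big].$$

The spectral density $\mathcal J_\nu$ fixes $u_\nu=\sqrt{\mathcal J_\nu/\pi}$ and the counter-term $C_\nu=\frac2\pi\int_0^\infty d\omega\,\mathcal J_\nu/\omega$. We extend $\mathcal J_\nu$ to an odd function. The modulations $g_\nu$ are smooth, with period $\mathcal T=2\pi/\Omega$. Each bath acts through one operator $B_\nu$, that is, through a single channel. Initially the baths are thermal and uncorrelated with each other and with the WM.

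We assume that each bath has a bounded frequency-dependent damping coefficient, as Ohmic and Lorentzian baths do. A bath has a *smooth cutoff* $\Lambda$ if

$$\mathcal J_\nu(\omega)=\omega\,k_\nu(\omega)^2,\tag{3}$$

with $k_\nu$ even, infinitely differentiable, positive for $|\omega|<\Lambda$ and zero otherwise. Smoothly truncated Ohmic and Lorentzian densities are examples.

We call the machine *stable* if the retarded Green function $G(t,t')$ of the WM is absolutely integrable in each argument, uniformly in the other. In the resulting periodic steady state, $J_\nu$ is the period average of $-d\langle H_\nu\rangle/dt$. The power supplied by the drive and the entropy production rate are

$$P=-\sum_\nu J_\nu,\qquad \dot S=-\sum_\nu J_\nu/T_\nu .$$

### B. Operating modes and exergy efficiency

The three tasks are those of an engine ($P<0$), a refrigerator ($J_c>0$) and a heat pump ($J_h<0$). They give three pure and three hybrid modes. Write

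$$T_m\dot S=P+J_c\Big(1-\frac{T_m}{T_c}\Big)+J_h\Big(1-\frac{T_m}{T_h}\Big).\tag{4}$$

The exergy efficiency $\phi$ is the modulus of the sum of the negative terms on the right, divided by the sum of the positive ones [3].

## III. Results

### A. The attainable region

Set $\alpha=\pi/12$, so that a thermal channel at temperature $T$ carries the energy flux $\alpha T^2$. We parametrize the currents by

$$J_\nu=\alpha\,(T_\nu^2-\Theta_\nu^2),\qquad\Theta_\nu\ge0 .\tag{5}$$

Thus $\Theta_\nu$ is the temperature of a thermal beam with the same energy flux as the radiation returning to bath $\nu$. Let $\mathcal A$ be the set of triples $(J_h,J_m,J_c)$ of this form with

$$\boxed{\;\Theta_h+\Theta_m+\Theta_c\ \ge\ T_h+T_m+T_c\;}\tag{6}$$

**Result 1 (bound).** *The heat currents lie in $\mathcal A$ in both of the following cases.*

*(a) The machine is stable and the WM is the QHO. More generally, the WM may be any finite harmonic network with smooth periodic spring constants, each $y_\nu$ being a smooth periodic linear combination of its coordinates.*

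*(b) The WM has finitely many levels, $H_{\rm WM}(t)$ is arbitrary, the $y_\nu(t)$ are uniformly bounded Hermitian operators, and the baths have a smooth cutoff. Periodicity is not required: $(J_h,J_m,J_c)$ may be any limit point of the long-time averages.*

**Result 2 (attainability).** *For every point of $\mathcal A$ and every $\varepsilon>0$ there is a frequency $\Lambda_0$ with the following property. Take any $M,\omega_0>0$ and any three baths with a smooth cutoff $\Lambda>\Lambda_0$, and keep $g_m\equiv1$. Then there are smooth periodic $g_h(t)$ and $g_c(t)$ for which the machine (1)–(2) is stable and its heat currents are within $\varepsilon$ of the chosen point.*

Together these statements show that $\mathcal A$ is exactly the closure of the set of attainable currents. Every optimum below is meant as a supremum in this sense.

Result 1 is proved in Appendices A and B. The outgoing radiation must carry at least as much entropy as the incoming radiation. The incoming entropy flux is $2\alpha\sum T_\nu$, and the outgoing one is at most $2\alpha\sum\Theta_\nu$.

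Result 2 is proved in Appendices C and D. The two modulations suffice to swap the QHO with a chosen wave packet of any bath, including the statically coupled one. Once per period, the QHO permutes a set of packets. A packet of frequency $\omega$ in bath $\nu$ is moved to a frequency close to $\omega\,\Theta_\mu/T_\nu$ in some bath $\mu$, which gives the outgoing beams thermal spectra. Equality in (6) is the condition for the numbers of incoming and outgoing packets to match.

Below we use the temperature drops

$$d_\nu=T_\nu-\Theta_\nu=T_\nu-\sqrt{T_\nu^2-J_\nu/\alpha}.$$

Since $\dot S=\alpha\sum d_\nu^2/T_\nu-2\alpha\sum d_\nu$, Eq. (6) is equivalent to

$$\dot S\ \ge\ \alpha\sum_\nu d_\nu^2/T_\nu .\tag{7}$$

### B. Operation as a heat engine

The output power is $-P=\alpha\sum(T_\nu^2-\Theta_\nu^2)$. Under (6), it is largest when all $\Theta_\nu$ equal the mean bath temperature. Hence

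$$(-P)_{\max}=\frac{\pi}{36}\Big[(T_h-T_m)^2+(T_m-T_c)^2+(T_h-T_c)^2\Big].\tag{8}$$

Both results also hold, with the same proofs, for two baths $h,c$ and one modulated coupling. Put $\Delta T=T_h-T_c$. In the engine regime, Eq. (6) then gives $-P\le2\alpha d_h(\Delta T-d_h)$, while $J_h=\alpha d_h(2T_h-d_h)$. With units restored, the maximum power is

$$P_2=\frac{\pi^2}{12}\,\frac{k_B^2\Delta T^2}{h}.\tag{9}$$

This is $2.6$ times the single-channel optimum of stationary fermionic conductors [10], and $1.7$ times that of stationary bosonic ones [11]. As an upper bound, it is smaller by a factor $\eta_C/2$ than the product of Pendry's heat current and the Carnot efficiency $\eta_C=\Delta T/T_h$ [9]. By Eq. (8), the third terminal multiplies $P_2$ by a factor between $1$ and $4/3$.

At two-terminal output $-P=wP_2$, the smallest admissible drop is $d_h=\Delta T(1-\sqrt{1-w})/2$. The optimal efficiency $-P/J_h$ is therefore

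$$\eta_{\max}(w)=\frac{2\eta_C\,(1+\sqrt{1-w})}{4-\eta_C\,(1-\sqrt{1-w})}.\tag{10}$$

It decreases from $\eta_C$ at zero power to $2\eta_C/(4-\eta_C)$ at maximum power.

### C. Operation as a hybrid device

Prescribe $J_h$ and $J_c$. Equation (6) requires $\Theta_m\ge\max\{0,T_m+d_h+d_c\}$, so the smallest possible $P$ is

$$P_{\min}=\alpha\Big[\max\{0,T_m+d_h+d_c\}^2-T_m^2\Big]-J_h-J_c .\tag{11}$$

For $T_m+d_h+d_c\ge0$ this becomes

$$P_{\min}=2\alpha\Big[(T_m-T_c)d_c-(T_h-T_m)d_h+d_h^2+d_hd_c+d_c^2\Big].\tag{12}$$

At fixed $J_h$ and $J_c$, $\phi$ is a non-increasing function of $P$. Inserting (11) into (4) therefore gives the optimal exergy efficiency at any finite output, in every mode.

Minimizing over $d_h$ gives the largest power compatible with a cooling rate $J_c>0$:

$$(-P)_{\rm engine\text{–}refrigerator}=\frac{\pi}{24}\Big[(T_h-T_m)^2-2(T_h+T_m-2T_c)\,d_c-3d_c^2\Big].\tag{13}$$

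Minimizing over $d_c$ gives the largest power compatible with a pumping rate $-J_h>0$:

$$(-P)_{\rm engine\text{–}pump}=\frac{\pi}{24}\Big[(T_m-T_c)^2-2(2T_h-T_m-T_c)\,|d_h|-3d_h^2\Big].\tag{14}$$

Each of these modes exists as long as the corresponding bracket is positive. The leading terms are consistent with Ref. [3], where the first mode appeared for $T_m\sim T_c$ and the second for $T_m\sim T_h$.

With optimal modulation, no such choice of temperatures is needed. The lines $d_h=0$, $d_c=0$ and $(T_m-T_c)d_c=(T_h-T_m)d_h$ cut the $(d_h,d_c)$ plane into six sectors. By (12), near the origin these are the six useful modes. Along a ray inside any sector, the terms of (4) are of first order in $d$, while their sum is of second order by (7). Thus $\phi=1-O(d)$. One device, at arbitrary fixed temperatures, can run all six modes with $\phi$ as close to one as desired.

The efficiency remains high at substantial output. Take $(T_h,T_m,T_c)=(6,2,1)\,T$, with $d_h=T/2$ and $d_c=T/5$. The machine cools at $36\%$ of Pendry's limit $\alpha T_c^2$ and simultaneously delivers $-P=2.82\,\alpha T^2$, with $\phi\simeq0.83$.

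## IV. Discussion and Conclusions

We have characterized the average energy flows available to a QHO with two dynamical couplings. The answer depends only on the three temperatures, and replaces perturbative optimization by the exact formulas (8)–(14).

Result 1 does not depend on the size of the WM. Collective effects [6,13] can help at fixed coupling and drive. However, with one channel per bath, neither a harmonic network nor a finite-level system can leave $\mathcal A$. In particular, by (10), they cannot approach Carnot efficiency at fixed nonzero power. Result 2 shows that peaked spectral densities are unnecessary. This does not conflict with the no-go result of Ref. [5], which concerns a monochromatic coupling to a strictly Ohmic bath at high temperature.

Result 2 is an existence theorem. Its proof uses strong, fast modulations and gives no useful bound on their amplitude or bandwidth. Changing the operating point requires a new waveform, not only a new $\Omega$. How closely $\mathcal A$ can be approached with limited control remains open. We have also not treated fluctuations, transistor gain, or anharmonic media with infinitely many levels.

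## Supplemental information

### Appendix A: The bound for harmonic working media

**Scattering matrix.** We first put the standard Floquet solution [4,14] into scattering form. The bath equation of motion gives

$$a_\nu(\omega,t)=e^{-i\omega t}\Big[a_\nu(\omega)+iu_\nu(\omega)\int_{t_0}^t ds\,e^{i\omega s}y_\nu(s)\Big].\tag{A1}$$

The drive couples only frequencies that differ by multiples of $\Omega$. Fix $\varpi\in(0,\Omega)$, and let $i=(\nu,n)$ label the frequency $\omega_i=\varpi+n\Omega$, $n\in\mathbb Z$, in bath $\nu$. Define $c_i=a_\nu(\omega_i)$ for $\omega_i>0$ and $c_i=a_\nu^\dagger(-\omega_i)$ for $\omega_i<0$. Let $\sigma={\rm diag}({\rm sgn}\,\omega_i)$ and $n_i=n_B(|\omega_i|/T_\nu)$, with $n_B(z)=1/(e^z-1)$.

Insert (A1) into the equation for $x(t)=\int d\omega\,e^{-i\omega t}\tilde x(\omega)$. For $t_0\to-\infty$ one obtains $D\tilde x=Vc/\sqrt\pi$, where

$$D=M(\omega_0^2-\omega^2)+\sum_\nu\hat g_\nu^\dagger\,\Pi_\nu\,\hat g_\nu,\qquad V=\big(\hat g_\nu^\dagger\,|\mathcal J_\nu|^{1/2}\big)_{\nu=h,m,c},$$

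$$\Pi_\nu(\omega)=C_\nu-\frac1\pi\int_{-\infty}^{\infty}\frac{\mathcal J_\nu(\omega')\,d\omega'}{\omega'-\omega-i0}.$$

Here $\hat g_\nu$ is the Floquet matrix that maps $\tilde x$ to $\tilde y_\nu$, and functions of $\omega$ are diagonal matrices. For a network, the first term of $D$ is replaced by another Hermitian matrix and the argument is unchanged.

Stability makes $D$ invertible. Since $D$ grows as $\omega^2$ and $V$ at most as $|\omega|^{1/2}$, the operator $R=V^\dagger D^{-1}V$ is bounded. From ${\rm Im}\,\Pi_\nu=-\mathcal J_\nu$ we have $D^\dagger-D=2iV\sigma V^\dagger$, and hence $R-R^\dagger=2iR^\dagger\sigma R$. It follows that

$$S=1+2i\sigma R\qquad\text{satisfies}\qquad S^\dagger\sigma S=\sigma .\tag{A2}$$

For $\omega_i>0$, insert $u_\nu\tilde y_\nu(\omega_i)=(Rc)_i/\pi$ into (A1). The period-averaged growth rate of $\langle a_\nu^\dagger a_\nu\rangle$ at this frequency is

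$$-\frac2\pi n_i\,{\rm Im}R_{ii}+\frac2\pi\sum_j|R_{ij}|^2\big[n_j+\vartheta(-\omega_j)\big]=\frac{n_i^{\rm out}-n_i}{2\pi},$$

where $\vartheta$ is the step function and

$$n_i^{\rm out}=\sum_j|S_{ij}|^2\big[n_j+\vartheta(-\omega_j)\big].\tag{A3}$$

The step function accounts for pair creation. Multiplying by $\omega$ and integrating gives

$$J_\nu=\alpha T_\nu^2-\int_0^\infty\frac{d\omega}{2\pi}\,\omega\,n_\nu^{\rm out}(\omega).\tag{A4}$$

The integral is non-negative, so $J_\nu$ has the form (5).

**Entropy inequality.** Let $s(n)=(n+1)\ln(n+1)-n\ln n$. This function is increasing and concave, with $s(0)=0$. Moreover $s(e^z)$ is convex in $z$, because $ns'(n)=n\ln(1+1/n)$ is increasing.

We use Weyl's majorant theorem [15]. If a compact operator has eigenvalues $\lambda_k$ and singular values $\mu_k$, then $\sum f(|\lambda_k|)\le\sum f(\mu_k)$ for every continuous increasing $f$ with $f(0)=0$ and $f(e^z)$ convex.

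Let $N={\rm diag}(n_j)$ and $\mathcal N=SNS^\dagger$. Both are positive and compact. The singular values $\mu_k$ of $\sigma\mathcal N$ are the eigenvalues of $\mathcal N$. The nonzero eigenvalues of $\sigma\mathcal N=(\sigma SN)S^\dagger$ are those of $S^\dagger\sigma SN=\sigma N$, whose moduli are the $n_j$. Therefore

$$\sum_js(n_j)\le\sum_ks(\mu_k)\le\sum_is(\mathcal N_{ii}).\tag{A5}$$

The second step is concavity, applied to $\mathcal N_{ii}=\sum_k|\langle i|k\rangle|^2\mu_k$.

By (A3), $\mathcal N_{ii}\le n_i^{\rm out}$ for $\omega_i>0$. Since the equations of motion are real, $\mathcal N_{ii}$ is an even function of $\omega_i$. Integrating (A5) over $\varpi$ and dividing by $4\pi$ gives

$$2\alpha\sum_\nu T_\nu\le\sum_\nu\int_0^\infty\frac{d\omega}{2\pi}\,s\big(n_\nu^{\rm out}(\omega)\big).$$

The last step is Pendry's [8]. For every $z>0$ one has $s(n)\le zn-\ln(1-e^{-z})$. Taking $z=\omega/\theta_\nu$ and using (A4),

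$$2\alpha\sum_\nu T_\nu\le\sum_\nu\Big[\frac{\alpha T_\nu^2-J_\nu}{\theta_\nu}+\alpha\theta_\nu\Big]\qquad\text{for all }\theta_\nu>0 .\tag{A6}$$

Letting $\theta_\nu\to\Theta_\nu$ yields (6) and proves Result 1(a).

### Appendix B: The bound for finite-level working media

We show that over a time $t$ each bath can be replaced by a discrete bath with mode spacing close to $2\pi/t$.

In the interaction picture, the energy gained by bath $\nu$ is $Q_\nu=\int_0^tds\,\langle y_\nu(s)\dot B_\nu(s)\rangle$. The baths are Gaussian, so $Q_\nu$ depends on them only through their correlators. Dropping the bath index,

$$\langle B(s)B(s')\rangle=\int_{-\infty}^\infty d\omega\,q(\omega)^2e^{-i\omega(s-s')},\qquad q^2=\frac{\mathcal J(\omega)}{\pi(1-e^{-\omega/T})}.$$

By (3), $q$ is smooth and compactly supported. Hence $\psi(\tau)=(2\pi)^{-1/2}\int d\omega\,q\,e^{-i\omega\tau}$ is a Schwartz function. As in the Araki–Woods construction [16], the correlator is reproduced by $B(s)=a(\psi_s)+a^\dagger(\psi_s)$ in the Fock vacuum over $L^2(\mathbb R)$, with $\psi_s(\tau)=\psi(\tau-s)$.

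Fix $\zeta>0$ and let $L=(1+2\zeta)t$. Define

$$\psi^L_s(\tau)=\sum_{n\in\mathbb Z}(-1)^n\psi(\tau-s+nL)\quad\text{for }-\zeta t\le\tau\le(1+\zeta)t,$$

and $\psi^L_s=0$ elsewhere. By Poisson summation, $\psi^L_s$ represents a thermal bath of discrete modes $\omega_k=2\pi(k+\frac12)/L$, $k\ge0$, with couplings $\sqrt{2\pi/L}\,u(\omega_k)$.

For $0\le s\le t$, the $L^2$ norms of $\psi_s-\psi^L_s$ and of its $s$-derivative are at most some $\epsilon_t$ that decays faster than every power of $t$. Let $\hat N$ be the Fock number operator, and recall that

$$\|[a(f)+a^\dagger(f)]\Psi\|\le2\|f\|\,\|(\hat N+1)^{1/2}\Psi\|.$$

Since the $y_\nu$ are bounded, $d\langle\hat N\rangle/ds=O(\langle\hat N\rangle^{1/2})$. Thus $\|(\hat N+1)^{1/2}\Psi(s)\|=O(t)$ in both evolutions. By Duhamel's formula, the two purified states differ by $O(t^2\epsilon_t)$. The two values of $Q_\nu$ then differ by $O(t^4\epsilon_t)$, which tends to zero.

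The discrete baths have finite entropies $S_\nu$ and energies $E_\nu$. Unitarity and subadditivity give

$$\sum_\nu S_\nu(0)\le\sum_\nu S_\nu(t)+\ln N_{\rm WM},$$

where $N_{\rm WM}$ is the number of levels. The Gibbs variational principle gives $S_\nu(t)\le E_\nu(t)/\theta_\nu+\ln Z(\theta_\nu)$, with $Z$ the partition function of the discrete bath. As $L\to\infty$, Riemann sums yield

$$S_\nu(0)/L\to2\alpha T_\nu,\qquad E_\nu(0)/L\to\alpha T_\nu^2,\qquad \ln Z(\theta)/L\to\alpha\theta .$$

Divide by $L$, let $t\to\infty$ along a sequence with $-Q_\nu/t\to J_\nu$, and then let $\zeta\to0$. This gives (A6). Letting $\theta_\nu\to0$ shows that $J_\nu\le\alpha T_\nu^2$, and letting $\theta_\nu\to\Theta_\nu$ gives (6). Result 1(b) follows.

### Appendix C: Operations generated by two modulated couplings

**Setting.** Rescale $x$ so that $M=1$, and write $H_B=\sum_\nu H_\nu$. The Heisenberg evolution acts linearly on the real Banach space of observables

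$$v=v_xx+v_pp+\sum_\nu\int_0^\Lambda d\omega\,u_\nu\big[\varphi_\nu a_\nu+\varphi_\nu^*a_\nu^\dagger\big].$$

Here $\varphi_\nu\in C^2[-\Lambda,\Lambda]$ with $\varphi_\nu(-\omega)=\varphi_\nu(\omega)^*$, and $\|v\|=|v_x|+|v_p|+\sum_\nu\|\varphi_\nu\|_{C^2}$. We call $v$ a bath observable if $v_x=v_p=0$. For example, $B_\nu$ has $\varphi_\nu=1$. Two bath observables have the commutator

$$[v,w]=\frac1\pi\sum_\nu\int_{-\Lambda}^{\Lambda}d\omega\,\mathcal J_\nu(\omega)\,\varphi^v_\nu(\omega)\,\varphi^w_\nu(-\omega).$$

A quadratic Hamiltonian $H$ acts through $L_H=i[H,\cdot\,]$. In products of propagators, earlier times stand to the left. The generator $L_{H_B}$ multiplies $\varphi_\nu$ by $-i\omega$. Two integrations by parts therefore give, for any bath observable $v$,

$$\big|[w,e^{tL_{H_B}}v]\big|\le{\rm const}\,\frac{\|v\|\,\|w\|}{1+t^2}.\tag{C1}$$

Consider the maps

$$K=\sum_lv_l\;i[w_l,\cdot\,],\qquad\|K\|_1=\inf\sum_l\|v_l\|\,\|w_l\|<\infty ,\tag{C2}$$

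where the infimum is over such representations. Let $m$ denote multiplication of each $\varphi_\nu$ by a $C^2$ function $m(\omega)=m(-\omega)^*$, and of $v_x,v_p$ by $m(0)$. The maps $m+K$ form a Banach algebra with a norm proportional to $\|m\|_{C^2}+\|K\|_1$. The decomposition is unique because $K$ is compact. This algebra contains every generator used below, and all limits in this Appendix are taken in it. Any propagator of duration $t$ has $m=e^{-i\omega t}$.

**Extension rules.** We use the extension method of geometric control theory [17]. Constant controls give the Hamiltonians

$$H[g_h,g_c]=H_B+\tfrac12p^2+\tfrac12\big(\omega_0^2+C_m+C_hg_h^2+C_cg_c^2\big)x^2-x\,(B_m+g_hB_h+g_cB_c).$$

Let $\mathcal R_t$ be the set of limits of propagators with piecewise constant controls whose durations tend to $t$. Then $\mathcal R_t\mathcal R_{t'}\subset\mathcal R_{t+t'}$. Call $H$ *available* if $e^{tL_H}\in\mathcal R_t$ for all $t\ge0$. Call $X$ *fast* if $e^{sL_X}\in\mathcal R_0$ for all $s\ge0$. Three rules hold.

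- **(i)** Available Hamiltonians form a closed convex set, and fast ones form a closed convex cone. An available Hamiltonian plus a fast one is available. This follows from the Lie–Trotter formula.
- **(ii)** If $H_n$ are available and $H_n/\lambda_n\to X$ with $\lambda_n\to+\infty$, then $X$ is fast. To see this, run $H_n$ for a time $s/\lambda_n$.
- **(iii)** If $\pm X$ are fast, both sets are invariant under conjugation by $e^{isX}$.

We now apply them in six steps.

1. *$x^2$ is fast.* The average of $H[\lambda,0]$ and $H[-\lambda,0]$ is $H[0,0]+C_h\lambda^2x^2/2$. Apply (i) and (ii).

2. *$-x^2$ is fast.* For large $k$, the Hamiltonian $H_B+(p^2+k^2x^2)/2-xB_m$ is available. Run it for $t=2\pi/k-s/k^2$. Without the last term, the propagator tends to $x\mapsto x$, $p\mapsto p+sx$ as $k\to\infty$. This is the flow of $-x^2/2$. In the interaction picture, the last term is $-(x\cos kt'+k^{-1}p\sin kt')B_m(t')$. Its generator is bounded uniformly in $k$, so its effect is $O(1/k)$.

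3. *$\pm xB_h$ and $\pm xB_c$ are fast.* By steps 1 and 2, any $x^2$ term can be deleted from an available Hamiltonian. Delete it from $H[g_h,g_c]$, and apply (ii) with $g_h\to\pm\infty$ or $g_c\to\pm\infty$. Note also that $H_1=H_B+p^2/2-xB_m$ is available.

4. *All quadratic forms in $x,p$ are fast, $\pm xB_m$ are fast, and $H_B$ is available.* Conjugate $H_1$ by $p\mapsto p+\lambda x$ and delete the $x^2$ term. This leaves $H_1+\lambda(xp+px)/2$, so $\pm(xp+px)$ are fast. They generate dilations, so $H_B+p^2/(2\lambda^2)-\lambda xB_m$ is available for every $\lambda>0$. The limits $\lambda\to0$ and $\lambda\to\infty$ show that $p^2$ and $-xB_m$ are fast. The flow of $x^2+p^2$ is periodic, so its negative is fast, and hence so is $-p^2$. A rotation by $\pi$ shows that $+xB_m$ is fast. Finally, $H_B=H_1-p^2/2+xB_m$ is available.

5. *$\pm xB$ and $\pm pB$ are fast for every bath observable $B$.* The $B$ for which $\pm xB$ are fast form a closed linear space containing each $B_\nu$. For such a $B$,
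$$e^{i\lambda xB}H_Be^{-i\lambda xB}=H_B-\lambda x\,L_{H_B}B+{\rm const}\cdot\lambda^2x^2$$
is available. Deleting the $x^2$ term and applying (ii) shows that $L_{H_B}B$ belongs to the same space. For each bath separately, the space therefore contains all $\varphi_\nu$ that are real polynomials in $-i\omega$. These are dense in the $C^2$ norm, by the Weierstrass theorem. A rotation of the QHO turns $x$ into $p$.

6. *Permutations and squeezing of wave packets belong to $\mathcal R_0$.* Let $b_0=(x+ip)/\sqrt2$. Let $b_j=\int d\omega\,f_ja_\nu$ be finitely many orthonormal modes, with $f_j$ smooth and compactly supported in $(0,\Lambda)$. Since $u_\nu>0$ there, their quadratures are bath observables. By step 5, $\pm i(b_0^\dagger b_j-b_0b_j^\dagger)$ are fast. Together with rotations of the QHO, they swap $b_0$ and $b_j$. These swaps generate all permutations. Conjugating a dilation of the QHO by a swap squeezes $b_j$.

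**Consequence.** Let $\Gamma$ be any product of these permutations and squeezings, and let $\Phi_0=e^{\mathcal TL_{H_B}}$. By steps 4 and 6, $\Gamma e^{(\mathcal T-\zeta)L_{H_B}}\in\mathcal R_{\mathcal T-\zeta}$ for small $\zeta>0$. Take an approximating control and extend it to duration $\mathcal T$ with $g_h=g_c=0$. This changes the propagator by $O(\zeta)$. Repeat the control periodically and smooth it. The propagator depends continuously on $(g_h,g_c)\in L^2[0,\mathcal T]$, so smoothing adds an arbitrarily small error.

There are thus smooth $\mathcal T$-periodic controls whose one-period propagator is

$$\Phi=\Gamma\Phi_0+E,\qquad\text{with }\|E\|_1\text{ arbitrarily small.}\tag{C3}$$

### Appendix D: The optimal cycle and its steady state

**1. The ideal cycle.** Fix $0<\omega_-<\omega_+<\Lambda$ and $0<\beta<1$. In each bath, divide $[\omega_-,\omega_+]$ into bands of width $\delta$, and choose $\Omega=\delta/(1+\beta)$. The index $j$ labels a bath and one of its bands, centered at $\omega_j$.

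In band $j$ we use a Nyquist pulse [18]. Take a smooth $\chi_j$, positive inside the band and zero outside, and set

$$f_j(\omega)=\chi_j(\omega)\Big[\Omega\sum_n\chi_j(\omega+n\Omega)^2\Big]^{-1/2}.$$

This is smooth because $\delta>\Omega$, and it satisfies $\sum_nf_j(\omega+n\Omega)^2=1/\Omega$. Hence the modes

$$b_{j,n}=\Phi_0^nb_j=\int d\omega\,f_j\,e^{-in\omega\mathcal T}a_\nu,\qquad n\in\mathbb Z,$$

are orthonormal in both $j$ and $n$.

Choose a permutation $j\mapsto j'$ of all the bands, and numbers $r_\nu\ge0$. For $j$ in bath $\nu$, define

$$\Gamma b_j=b_{j'}\cosh r_\nu+b_{j'}^\dagger\sinh r_\nu .$$

We make one exception, so that the QHO is refreshed in every period. For one band $j_0$, replace $b_{j_0'}$ by $b_0$ in this formula, and set $\Gamma b_0=b_{j_0'}$. The gate $\Gamma$ leaves all orthogonal modes unchanged. The ideal cycle is $\Phi_*=\Gamma\Phi_0$. By orthonormality,

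$$\Phi_*^nb_j=b_{j,n},\qquad\Phi_*^{n+1}b_0=b_{j_0',n}\qquad(n\ge0).\tag{D1}$$

**2. Stability and continuity.** We must check that the error in (C3) does not accumulate over infinitely many periods. For a sequence of maps $\Psi_n$, define

$$[\![\Psi_n]\!]=\sup_{\|v\|,\|w\|\le1}\ \sum_{n\ge0}\big|[w,\Psi_nv]\big| .$$

We first show that $c_*=[\![\Phi_*^n]\!]$ is finite. For $v=x$ or $p$, the required bound follows from (D1) and (C1). For a bath observable $v$, use

$$\Phi_*^nv=\Phi_0^nv+\sum_{k=0}^{n-1}\Phi_*^{n-1-k}(\Gamma-1)\Phi_0^{k+1}v .$$

By (C1), $(\Gamma-1)\Phi_0^{k+1}v$ is a combination of $b_0$, the $b_j$ and their adjoints, with coefficients $O(\|v\|/(1+k^2))$. By (D1) and (C1), the commutator of the sum with $w$ is bounded by a convolution of two summable sequences. Hence $c_*<\infty$.

For the actual cycle,

$$\Phi^n=\Phi_*^n+\sum_{k=0}^{n-1}\Phi_*^{n-1-k}E\,\Phi^k .$$

Insert the representation (C2) of $E$, and sum over $n$ up to a finite limit. The truncated version $c$ of $[\![\Phi^n]\!]$ obeys $c\le c_*+c_*\|E\|_1c$. For $c_*\|E\|_1\le\frac12$, removing the truncation gives

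$$[\![\Phi^n]\!]\le2c_*,\qquad[\![\Phi^n-\Phi_*^n]\!]\le2c_*^2\|E\|_1 .\tag{D2}$$

For $t>t'$ one has $G(t,t')=i[x(t),x(t')]$, and propagators over fractions of a period are bounded. The first inequality in (D2) therefore proves stability.

Let $\langle\cdot\rangle_0$ denote the initial state, in which the QHO has finite second moments. The norm $\langle v^2\rangle_0^{1/2}$ is invariant under $\Phi_0$. It is at most ${\rm const}\,\|v\|$, because $\mathcal J_\nu\coth(\omega/2T_\nu)$ is bounded. Write $\Phi=\Phi_0+K$, with $K$ of the form (C2). By (D2), the limit

$$Wv=\lim_{n\to\infty}\Phi_0^{-n}\Phi^nv=v+\sum_{k\ge0}\Phi_0^{-k-1}K\Phi^kv$$

exists in this norm. It differs from its value at $E=0$ by $O(\|E\|_1\|v\|)$. It has no QHO component, since $[x,\Phi^nv]$ and $[p,\Phi^nv]$ tend to zero. Thus the second moments at times $n\mathcal T$ converge to $\langle Wv\,Ww\rangle_0$. These limits are independent of the initial QHO state, and differ from the ideal ones by $O(\|E\|_1\|v\|\|w\|)$.

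One period maps $a_\nu(\omega)$ to $e^{-i\omega\mathcal T}a_\nu(\omega)+\sum_lv_l\,i[w_l,a_\nu(\omega)]$, where $v_l,w_l$ represent $K$. The change of the bath energy is therefore

$$\Delta H_\nu=-\frac12\sum_l\{v_l,\Phi_0L_{H_\nu}w_l\}+\frac12\sum_{l,l'}\{v_l,v_{l'}\}\,{\rm Re}\!\int_0^\Lambda\! d\omega\,\omega\,u_\nu^2\,\varphi_\nu^{w_l}\varphi_\nu^{w_{l'}*}.$$

Both sums converge absolutely, and the terms coming from $E$ contribute $O(\|E\|_1)$. Consequently the steady currents of the actual machine are

$$J_\nu=J_\nu^*+O(\|E\|_1),\tag{D3}$$

where $J_\nu^*$ are those of the ideal cycle. The constant depends on the ideal cycle, which is fixed before $E$ is made small.

**3. Currents of the ideal cycle.** Only the gate changes $H_\nu$. By (D1), just before the gate

$$\langle b_j^2\rangle=0,\qquad\langle b_j^\dagger b_j\rangle=\bar n_j=\int d\omega\,f_j^2\,n_B(\omega/T_\nu),$$

and $b_0$ has the same moments as $b_{j_0'}$.

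Within band $j$, the gate maps $a_\nu$ to $a_\nu+f_j\Delta_j$, with $\Delta_j=\Gamma b_j-b_j$. The energy of the band changes by

$$\omega_j\big[(\Gamma b_j)^\dagger\,\Gamma b_j-b_j^\dagger b_j\big]+e_j^\dagger\Delta_j+\Delta_j^\dagger e_j+\Delta_j^\dagger\Delta_j\int d\omega\,(\omega-\omega_j)f_j^2,$$

where $e_j=\int d\omega\,(\omega-\omega_j)f_ja_\nu$ has $L^2$ norm at most $\delta$.

Expand $e_j$ in the $b_{j,n}$ and an orthogonal remainder. Under $\Phi_*^n$ the remainder evolves freely, and each $b_{j,n}$ is squeezed at most once. All bath modes involved lie in $[\omega_-,\omega_+]$, where the initial occupations are at most $n_B(\omega_-/T_h)$. In the steady state we therefore have $\langle e_j^\dagger e_j\rangle=O(\delta^2)$ and $\langle\Delta_j^\dagger\Delta_j\rangle=O(1)$, uniformly in $\delta$ for bounded $r_\nu$.

By the Cauchy–Schwarz inequality, the last three terms contribute $O(\delta)$ per band. There are $O(1/\delta)$ bands and $1/\mathcal T=O(\delta)$, so

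$$J_\nu^*=\frac{\delta}{2\pi(1+\beta)}\sum_{j\in\nu}\omega_j\Big[\bar n_j-\bar n_{j'}-(\cosh2r_\nu-1)\big(\bar n_{j'}+\tfrac12\big)\Big]+O(\delta).\tag{D4}$$

**4. Choice of the gate.** We may assume that the target has all $\Theta_\nu>0$, since such points are dense in $\mathcal A$.

Suppose first that $\sum\Theta_\nu=\sum T_\nu$, and take $r_\nu=0$. We choose the permutation by sorting, as in the theory of passive states [19]. Give band $j$ of bath $\nu$ the two labels

$$z_j^{\rm in}=\omega_j/T_\nu,\qquad z_j^{\rm out}=\omega_j/\Theta_\nu .$$

If $j$ has the $k$-th smallest output label, let $j'$ be the band with the $k$-th smallest input label.

Let $\theta_{\min}$ and $\theta_{\max}$ be the smallest and largest of the six numbers $T_\nu,\Theta_\nu$. Set $z_-=\omega_-/\theta_{\min}$ and $z_+=\omega_+/\theta_{\max}$. For $z_-\le z\le z_+$, the number of input labels below $z$ is

$$\frac{z\sum_\nu T_\nu-3\omega_-}{\delta}+O(1).$$

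The number of output labels below $z$ is given by the same expression, because $\sum\Theta_\nu=\sum T_\nu$. Hence $z_{j'}^{\rm in}=z_j^{\rm out}+O(\delta)$ for output labels in this interval, except possibly within $O(\delta)$ of its ends.

The remaining bands contribute little to $\delta\sum_j\omega_j\bar n_{j'}$. Those at the lower end have $\omega_j=O(\omega_-)$ and $\bar n_{j'}\le T_h/\omega_-$, so they give $O(\omega_-)$. Those at the upper end have $z_{j'}^{\rm in}\ge z_+-O(\delta)$, so they give $O(\omega_+^2n_B(z_+))$.

Now let $\delta\to0$, and afterwards $\beta\to0$, $\omega_-\to0$ and $\omega_+\to\infty$. Equation (D4) tends to

$$\int_0^\infty\frac{d\omega}{2\pi}\,\omega\Big[n_B\Big(\frac{\omega}{T_\nu}\Big)-n_B\Big(\frac{\omega}{\Theta_\nu}\Big)\Big]=\alpha(T_\nu^2-\Theta_\nu^2),$$

which is the target.

If $\sum\Theta_\nu>\sum T_\nu$, use the permutation for the rescaled values $\Theta_\nu'=\Theta_\nu\sum_\mu T_\mu/\sum_\mu\Theta_\mu$. Then choose $r_\nu$ so that the squeezing term in (D4) lowers $J_\nu^*$ by $\alpha(\Theta_\nu^2-\Theta_\nu'^2)>0$. The coefficient of $\cosh2r_\nu-1$ has modulus at least $(\omega_+^2-\omega_-^2)/[8\pi(1+\beta)]$. Such an $r_\nu$ therefore exists and stays bounded as $\delta\to0$.

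Given $\varepsilon$, we can thus fix $\omega_\pm$, $\beta$, $\delta$ and $\Gamma$ so that the $J_\nu^*$ are within $\varepsilon/2$ of the target. These choices do not depend on $M$, $\omega_0$ or the spectral densities. Set $\Lambda_0=\omega_+$. By (C3), (D2) and (D3), there are smooth periodic $g_h,g_c$ giving a stable machine whose currents are within $\varepsilon/2$ of $J_\nu^*$. This proves Result 2.
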